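\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath,geometry,enumitem}
\usepackage[colorlinks=false]{hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
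\DeclareMathOperator{\std}{std}
\DeclareMathOperator{\AI}{AI}
\newcommand{\Frob}{\mathrm{Frob}}
\setlist[enumerate]{label=(\arabic*),itemsep=1pt,topsep=2pt}

\begin{document}
\title{Potential Automorphy of K3 Surfaces\\ from a Single Spin Lift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that a K3 surface of geometric Picard rank $\ge 17$ over a totally real field is potentially modular and satisfies the Hasse--Weil conjecture, subject in rank $17$ to a sign condition at the real places. The first part lifts one $p$-adic representation to $\GSp_4$ and makes it congruent to that of a principally polarized abelian surface. The second part deduces the theorem. It also shows that the sign condition, which is missing from Gu's statement of the result, is necessary for potential modularity and fails for some surfaces over $\Q$. For those surfaces we do not prove the Hasse--Weil conjecture.
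\end{abstract}
\tableofcontents

\section{Backgrounds}
\subsection{Introduction and Notations}

Throughout, $F$ is a totally real number field and $X/F$ is a K3 surface whose geometric Picard rank is at least $17$. Write $T\subset H^2(X(\C),\Z(1))$ for the transcendental lattice and $n\le5$ for its rank. The spaces $V_\ell=T\otimes\Q_\ell$ form a compatible system of orthogonal representations of $G_F$, whose determinant we call $\eta$. Up to finitely many Euler factors,
\[\zeta_X(s)=\zeta_F(s)\,\zeta_F(s-2)\,L(NS,s-1)\,L(T,s-1).\]
The theorems of Hecke and Brauer apply to the first three factors. The Hasse--Weil conjecture for $X$ therefore asks for the meromorphic continuation and functional equation of $L(T,s)$.

Gu \cite[Theorem 1.1]{Gu} states that $T$ is always potentially modular and that the conjecture holds for $X$. In rank $17$, the potential modularity asserted there is that $V_p\otimes\eta$ lifts, over a totally real extension, to the Galois representation of a Hilbert--Siegel eigenform of weight $2$ \cite[Definition 6.7, Corollary 7.7]{Gu}. This needs a hypothesis. A complex conjugation $c$ exchanges $H^{2,0}$ and $H^{0,2}$, so for $n=5$ its trace on $V_\ell$ is $\pm1$ or $\pm3$.

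\begin{defn}
The surface $X$ is \emph{odd} if its Picard rank is at least $18$, or if its Picard rank is $17$ and every complex conjugation has trace $\pm1$ on $V_\ell$.
\end{defn}

\begin{thm}\label{main}
Let $X/F$ be as above.
\begin{enumerate}
\item If $X$ is odd, then $T$ is automorphic over a finite totally real Galois extension $F'/F$, and the Hasse--Weil conjecture holds for $X$. In rank $17$ there are a prime $p$ and a modular representation $G_{F'}\to\GSp_4(\Z_p)$ lifting $V_p\otimes\eta$.
\item If $X$ is not odd, then no twist of any $V_p$ has a modular lift to $\GSp_4$ over any totally real extension of $F$. Such surfaces exist over $\Q$.
\end{enumerate}
\end{thm}

Thus we prove Gu's theorem in every case in which its modularity assertion is true, and we disprove that assertion in the remaining case. \emph{For surfaces that are not odd, we prove neither the Hasse--Weil conjecture nor potential automorphy in a weaker sense.} The argument of \cite{Gu} does not prove these either: the multiquadratic field in its Theorem 7.1(2) need not be totally real, so the parity required by its lifting theorems can fail. The lifts that arise have even similitude character at some real place. Mudigonda \cite[\S1.5]{Mu} has found even symplectic representations in abelian fourfolds, and explains that they should correspond to Siegel Maass forms, which no known automorphy theorem reaches.

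\begin{eg}
The Kummer surface of an abelian surface $A/F$ is odd, since $c$ has trace $1$ on the primitive part of $H^2(A)(1)$. This case is due to Boxer, Calegari, Gee and Pilloni \cite{BCGP}. The surfaces in part (2) will be ones that become Kummer surfaces over $\Qb$.
\end{eg}

The route proposed in \cite[\S9.4]{BCGP} and followed in \cite{Gu} is motivic. Using the Kuga--Satake construction and \cite{Pa}, Gu realizes a lift of $V_p\otimes\eta$ in an abelian variety with descent data. He then studies images, ordinary primes, canonical lifts and quaternionic Shimura varieties for such abelian varieties. Mudigonda \cite[Theorem 1.5]{Mu} treats odd abelian fourfolds with quaternionic multiplication by means of twisted PEL Shimura varieties.

Our point is that the lift need not be motivic, or even lie in a compatible system. It only has to come from abelian surfaces \emph{locally at one prime} $p$, and these can be read off from the Frobenius polynomials of $X$. The only moduli space needed is then the Siegel threefold. We also take the auxiliary residual representation to be induced from a character. In rank $17$ this leaves one application of the theorem of Moret-Bailly, and removes both the potential inverse Galois problem and potential modularity for $\GL_2$. The two deep inputs are the modularity lifting theorems of \cite{BCGP}, which rest on Arthur's classification and are also used in \cite{Gu}, and the open image theorem for K3 surfaces \cite{CM}.

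Several ideas are borrowed. The switch between two primes is that of Wiles and Taylor \cite{Ta}, in the form of \cite[\S9]{BCGP}. Induced auxiliary representations, and local points built by Honda--Tate and Serre--Tate theory, go back to \cite{Ta}; see also \cite{BCGP2}. The square in Lemma \ref{good} is a variant of a result of Elsenhans and Jahnel \cite{EJ}. The example in \S\ref{even} comes from the classical genus two curves with real moduli and no real model, studied by Shimura, Earle and Mestre \cite{Me}.

In Chapter 2 we choose $p$. In Chapter 3 we construct the lift and the local abelian surfaces. In Chapter 4 we prove that the lift is potentially automorphic, and in Chapter 5 we prove Theorem \ref{main}.

Our conventions follow \cite{BCGP}. Frobenius elements are geometric, $\epsilon$ is the cyclotomic character, with Hodge--Tate weight $-1$, and $\lambda_u$ is the unramified character sending Frobenius to $u$. We fix isomorphisms $\Qb_\ell\cong\C$, and put $I_k=\Ind_{\C^\times}^{W_\R}(z/|z|)^k$. Purity of a local representation means purity of its Weil--Deligne representation, as in \cite[\S2.5]{BCGP}.

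\subsection{$\GSp_4$ Representations and Automorphy}\label{groups}

Let $\nu$ be the similitude character of $\GSp_4$, and define $\std$ by $\wedge^2\otimes\nu^{-1}=\std\oplus1$. If $g$ has eigenvalues $\alpha,\beta,\nu/\beta,\nu/\alpha$, then $\std g$ has eigenvalues $1,x^{\pm1},y^{\pm1}$, where $x=\alpha\beta/\nu$ and $y=\alpha/\beta$. With $t_1=x+x^{-1}$ and $t_2=y+y^{-1}$,
\begin{equation}\label{traces}
\begin{aligned}
(\tr g)^2/\nu(g)&=(2+t_1)(2+t_2)=\tfrac12\det(1+\std g),\\
\tr(\wedge^2g)/\nu(g)&=2+t_1+t_2=1+\tr\std g.
\end{aligned}
\end{equation}
For odd $\ell$, the map $\std$ identifies $\PGSp_4$ with the special orthogonal group of any unimodular quadratic $\Z_\ell$-lattice of rank $5$, and $\GSp_4(\Z_\ell)\to\PGSp_4(\Z_\ell)$ is onto. We use two standard features of this identification.
\begin{itemize}
\item Isotropic lines $J$ correspond to Lagrangian planes. An element $g$ acting on the plane by $U$ acts on $J$ by $\det U/\nu(g)$, and on $J^\perp/J$ by the image of $U$ in $\PGL_2=\SO_3$.
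\item The stabilizer of a vector of unit norm with split orthogonal complement is $\{(g_1,g_2)\in\GL_2^2:\det g_1=\det g_2\}$. It acts on the complement by $g_1\otimes g_2/\det g_1$. Elements negating the vector exchange the two factors.
\end{itemize}

\begin{defn}
A representation $G_{\Q_p}\to\GSp_4(\Z_p)$ with similitude $\epsilon^{-1}$ is \emph{ordinary} if it preserves a Lagrangian summand and is unramified on it. It is \emph{distinguished ordinary} if, moreover, the two Frobenius eigenvalues on this summand are distinct modulo $p$. We use the same words for a principally polarized abelian surface with good reduction whose $H^1$ has these properties.
\end{defn}

\begin{defn}
Let $L$ be totally real. A representation $G_L\to\GSp_4(\Qb_p)$ is \emph{modular} if it is the representation $\rho_{\pi,p}$ attached to a cuspidal $\pi$ on $\GSp_4(\A_L)$ of parallel weight $2$ and central character $|\cdot|^2$. Its similitude is then $\epsilon^{-1}$.

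An isobaric automorphic representation $\Sigma$ of $\GL_d(\A_L)$ \emph{matches} a family $(R_\ell)_\ell$ of $\ell$-adic representations of $G_L$ if
\[\mathrm{rec}(\Sigma_w)^{ss}\cong\mathrm{WD}(R_\ell|_{G_{L_w}})^{ss}\quad\text{for all $\ell$ and all finite $w\nmid\ell$}.\]
Here $ss$ forgets the monodromy operator and semisimplifies. We say that $T$ is \emph{automorphic over} $L\supset F$ if some $\Sigma$ matches $(V_\ell|_{G_L})$ and has, at each real place, the parameter given by Hodge theory. This parameter is $I_2\oplus1^{\oplus a}\oplus\mathrm{sgn}^{\oplus b}$, where $a+b=n-2$ and $a-b=\tr(c\mid V_\ell)$.
\end{defn}

Finally we recall the image conditions of \cite[Definitions 7.5.2, 7.5.6, 7.5.11] on $\bar\rho:G_L\to\GSp_4(\F_p)$. It is \emph{tidy} if its image contains an $h$ with $\nu(h)\ne1$, no two of whose eigenvalues have ratio $\nu(h)$. For it to be \emph{vast} it suffices that, for all large $k$, the group $H=\bar\rho(G_{L(\zeta_{p^k})})$ satisfies the following:
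\begin{enumerate}[label=(E\arabic*)]
\item $H^1(H,\mathfrak{sp}_4)=0$;
\item $H$ is absolutely irreducible;
\item each simple $\overline{\F}_p[H]$-submodule of $\mathfrak{sp}_4(\overline{\F}_p)$ contains a nonzero vector fixed by an element of $H$ with four distinct eigenvalues.
\end{enumerate}

\section{Large Image Property}
\subsection{The Monodromy Group}

\begin{thm}\label{MT}
Let $G$ be the Mumford--Tate group of $T$.
\begin{enumerate}
\item (\cite{Za1}, \cite[Lemma 3.2]{vG}, for $n\le5$.) Either $G=\SO(T)$ with $n\ge3$; or $n=4$ and $G$ is a unitary group in two variables for an imaginary quadratic field; or $n\in\{2,4\}$ and $G$ is a torus acting by $n$ distinct nontrivial characters.
\item (\cite[Theorem B]{CM}, refining Tankeev and Andr\'e.) An open subgroup of $G_F$ acts on $T\otimes\widehat\Z$ with image an open subgroup of $G(\A_f)$.
\end{enumerate}
\end{thm}

Tori are treated directly in \S\ref{proof}. \emph{Until then we assume that $X$ is odd and that $G$ is not a torus.}

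To handle all ranks together, put $T^+=T\oplus\Z^{5-n}$, with the standard form on the second summand. Let $G_F$ act on $T^+\otimes\Z_\ell$ so that $V^+_\ell=T^+\otimes\Q_\ell$ is
\[V_\ell\otimes\delta\quad(n=5),\qquad (V_\ell\otimes\delta)\oplus\eta\quad(n=4),\qquad (V_\ell\otimes\delta)\oplus1\oplus1\quad(n=3).\]
For odd $n$ we take $\delta=\eta$. For $n=4$, a complex conjugation $c$ has eigenvalues $1,-1,e_1,e_2$ on $V_\ell$. We choose, by weak approximation, a character $\delta$ with $\delta^2=1$ such that $\delta(c)=e_1$ whenever $e_1=e_2$. In all cases
\begin{equation}\label{odd}
\det V_\ell^+=1,\qquad \tr(c\mid V^+_\ell)=1\quad\text{for every complex conjugation }c.
\end{equation}
For $n=5$, the determinant forces this trace to be $1$ or $-3$, and oddness excludes $-3$. This is the only use of oddness.

Let $E/F$ be the extension cut out by $\eta$ if $n=4$, and let $E=F$ otherwise. There are two cases.
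\begin{itemize}
\item \textbf{Case A:} $n=5$, or $n=4$ and $E$ is not totally real.
\item \textbf{Case B:} $n=3$, or $n=4$ and $E$ is totally real.
\end{itemize}
In Case A we have $G=\SO(T)$. Indeed, over $\Qb$ a unitary $G$ has image $\PGL_2\times(\text{a torus})$ in $\SO_4/\{\pm1\}=\PGL_2\times\PGL_2$. An isometry of determinant $-1$ exchanges the factors and so cannot normalize $G$. As $G_F$ normalizes $G$, a unitary $G$ forces $\eta=1$.

\subsection{Distinguished Ordinary Primes}

Put $N=2|\mathrm{disc}\,T|$. Fix a finite Galois extension $M/\Q$ containing $F$, $\sqrt{-1}$ and $\sqrt\ell$ for all primes $\ell\mid N$. Take it so large that $G_M$ acts through $G$, acts trivially on $T/2NT$, and is killed by $\delta$ and $\eta$.

Let $p\nmid N$ split completely in $M$, and let $v\mid p$ be a place of $F$ where $X$ has good reduction. The characteristic polynomial of $\varphi=\Frob_v$ on $V^+_\ell$ lies in $\Z[1/p][Z]$ and is independent of $\ell\neq p$. Its roots $1,x^{\pm1},y^{\pm1}$ have complex absolute value $1$. Guided by \eqref{traces}, set
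\[m_v=\tfrac p2\det(1+\varphi)=p(2+t_1)(2+t_2),\qquad b_v=p(1+\tr\varphi)=p(2+t_1+t_2).\]
The same polynomial is that of the crystalline Frobenius on $V_p^+$ \cite{KM}, whose Hodge--Tate weights are $-1,0,0,0,1$. The Newton polygon lies above the Hodge polygon, so the product of any subcollection of the five roots has $p$-adic valuation at least $-1$. Hence $m_v$ and $b_v$ are integers, and $m_v\ge0$.

\begin{defn}
A prime $p\ge7$ is \emph{good} if:
\begin{enumerate}
\item $p\nmid N$, $p$ splits completely in $M$, and $X$ has good reduction at all $v\mid p$;
\item $G$ is reductive over $\Z_p$, and $G_M$ has image $G(\Z_p)$ on $T\otimes\Z_p$;
\item for all $v\mid p$ we have $p\nmid m_vb_v$, and in Case A also $p\nmid(m_v-b_v)(m_v-4b_v)$.
\end{enumerate}
\end{defn}

\begin{lem}\label{good}
Good primes exist. If $p$ is good and $v\mid p$, then $m_v$ is the square of an integer.
\end{lem}

\begin{proof}
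By Theorem \ref{MT}, conditions (1) and (2) hold for almost all $p$ that split in $M$. Each integer in (3) has the form $pf(\varphi)$ for a regular class function $f$ on the connected group $G$. These functions are nonconstant. On the Hodge cocharacter $t_2=2$ while $t_1$ varies, and the first three are $4(2+t_1)$, $4+t_1$ and $4+3t_1$. The fourth is $(2-t_1)(2-t_2)-8$, which is nonconstant on $\SO_4$ and $\SO_5$.

If $p$ divides $pf(\varphi)$, then $f(\varphi)$ is an integer. It lies in a fixed finite set because $|t_i|\le2$. The level sets of $f$ have measure zero in the image of $G_M$ in $G(\Q_2)$, since that image is open. By the Chebotarev density theorem, the places of $M$ at which this happens have density zero. So good primes exist.

We show that the positive integer $m_v$ has even valuation at each prime $\ell$. For $\ell=p$ the valuation is zero. For $\ell\nmid Np$, lift $\varphi$ to $g\in\GSp_4(\Z_\ell)$. Then $m_v/p=(\tr g)^2/\nu(g)$ with $\nu(g)$ a unit. For $\ell\mid N$ we have $(1+\varphi)/2\equiv1\bmod\ell$, so $m_v/p=16\det((1+\varphi)/2)$ is $16$ times a unit.
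\end{proof}

\section{The Spin Lift and the Serre--Tate Lift}

Fix a good prime $p$, and let $r:G_F\to\SO(T^+\otimes\Z_p)=\PGSp_4(\Z_p)$ be the Galois action. A \emph{spin lift} of a restriction of $r$ is a continuous lift to $\GSp_4(\Z_p)$ with similitude $\epsilon^{-1}$.

\begin{lem}\label{local}
For each $v\mid p\infty$, the restriction $r|_{G_{F_v}}$ has a spin lift $\rho_v$. For $v\mid p$ it can be chosen ordinary and crystalline, with Frobenius polynomial
\[Q_v(Z)=Z^4-a_vZ^3+b_vZ^2-pa_vZ+p^2,\qquad a_v\in\Z,\quad a_v^2=m_v,\]
all of whose roots have complex absolute value $\sqrt p$. In Case A it is distinguished ordinary.
\end{lem}

\begin{proof}
Let $v$ be real. By \eqref{odd}, the $(-1)$-eigenspace of $c$ is a plane. It comes from an eigenlattice in the version of $T^+$ formed with the embedding $v$. The discriminant of this eigenlattice is divisible only by primes dividing $N$. Since $p$ splits in $M$, the plane is hyperbolic over $\Z_p$. So $r(c)$ is conjugate to $\std\diag(1,1,-1,-1)$, which gives the lift.

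Let $v\mid p$. Since $p\nmid b_v$, one Frobenius root, say $x$, has valuation $-1$. Thus $u=px$ and $y$ are units. The $x$-eigenline is weakly admissible, so $G_{F_v}$ preserves a line $J$ on which it acts by $\lambda_u\epsilon$. This line is isotropic, as $(\lambda_u\epsilon)^2\neq1$. The quotient $J^\perp/J$ is crystalline with all Hodge--Tate weights zero. It is therefore unramified, with Frobenius eigenvalues $1,y^{\pm1}$.

Lift the Frobenius on $J^\perp/J$ to $h\in\GL_2(\Z_p)$. Then
\[m_v=(2p+u+p^2/u)(2+t_2)\equiv u\,(\tr h)^2/\det h\pmod p.\]
By Lemma \ref{good}, $u/\det h$ is a square in $\Z_p^\times$. Rescale $h$ so that $\det h=u$, and let $U$ be the unramified representation sending Frobenius to $h$. By \S\ref{groups}, $r|_{G_{F_v}}$ lands in a Siegel parabolic, and the pair $(U,\nu=\epsilon^{-1})$ lifts its Levi quotient. The Siegel parabolics of $\GSp_4$ and $\PGSp_4$ have the same unipotent radical, so this pair determines an ordinary spin lift $\rho_v$.

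Being ordinary, $\rho_v$ is semistable \cite{PR}. Its Frobenius roots are $\alpha,\beta,p/\beta,p/\alpha$, where the eigenvalues $\alpha,\beta$ of $h$ satisfy $\alpha\beta=px$ and $\alpha/\beta=y^{\pm1}$. All four have absolute value $\sqrt p$, so the monodromy operator vanishes. Formula \eqref{traces} gives the shape of $Q_v$, and Lemma \ref{good} gives $a_v\in\Z$. Finally $(\alpha-\beta)^2\equiv a_v^2-4b_v\bmod p$, which is nonzero in Case A.
\end{proof}

\begin{prop}\label{global}
There is a solvable totally real Galois extension $F_1/F$, in which $p$ splits completely and which contains $E$ in Case B, with the following properties.
\begin{enumerate}
\item $r|_{G_{F_1}}$ has a spin lift $\rho$ that is conjugate to $\rho_v$ at the places above each $v\mid p$. It is unramified almost everywhere and pure at every finite place.
\item $r$ has a lift $\tilde\rho:G_F\to\GSp_4(\Qb_p)$ with similitude $\epsilon^{-1}\chi$, where $\chi$ is totally even of finite order, and $\tilde\rho|_{G_{F_1}}=\rho\otimes\psi$ with $\psi^2=\chi|_{G_{F_1}}$.
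\item In Case A, $\bar\rho|_{G_{F'}}$ is vast and tidy whenever $F'/F_1$ is split at $p$ and linearly disjoint from the field cut out by $\bar\rho$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The map $(\std,\nu):\GSp_4(\Z_p)\to\PGSp_4(\Z_p)\times\Z_p^\times$ has kernel and cokernel of order $2$. There are thus two successive obstructions to lifting $(r,\epsilon^{-1})$. The first is a character of order at most $2$. The second, over the field cut out by this character, is a $2$-torsion Brauer class. Both vanish at the places above $p\infty$ by Lemma \ref{local}.

The Brauer class is killed by a quadratic extension that is split above $p\infty$ and nonsplit at the finitely many places where the class is nonzero. Let $F_1$ be the Galois closure over $F$ of this tower, with $E$ adjoined in Case B. Then a spin lift $\rho$ exists over $F_1$. At each place above $p$ it differs from the given local lift by a character of order at most $2$. A global quadratic twist removes these characters.

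The kernel $\{\pm1\}$ injects modulo $p$, so $\rho$ is unramified wherever $r$, $\epsilon$ and $\bar\rho$ are. It is pure above $p$ by Lemma \ref{local}. Away from $p$, the representation $V_p^+$ is pure by the weight-monodromy theorem for surfaces \cite{RZ,dJ}. Hence so is
\[\rho\otimes\rho\otimes\epsilon\cong1\oplus V_p^+\oplus\wedge^2V_p^+,\]
and a Weil--Deligne representation with pure tensor square is pure.

(2) View $(r,\epsilon^{-1})$ as a homomorphism to $\GSp_4(\Qb_p)/\{\pm1\}$. By Tate's theorem $H^2(G_F,\Q/\Z)=0$ (see \cite{Pa}), its obstruction class vanishes once $\{\pm1\}$ is enlarged to a suitable finite group of scalars. This gives $\tilde\rho$, with $\chi$ of finite order. On $G_{F_1}$ the two lifts differ by a character $\psi$, and comparing similitudes gives $\psi^2=\chi$. Every complex conjugation $c$ lies in $G_{F_1}$, so $\chi(c)=\psi(c)^2=1$.

(3) Let $S=\Sp_4(\F_p)$ if $n=5$, and $S=\SL_2(\F_p)^2$ if $n=4$. In the latter case $T\otimes\Z_p$ is split, by the choice of $M$. The group $S$ is perfect and contains $\bar\rho(G_{F_1E(\zeta_p)})$. Since $p$ is good, $\bar r(G_F)$ contains $S/\{\pm1\}$, and this perfect subgroup survives over the solvable extension $F_1E(\zeta_p)$. So $\bar\rho(G_{F_1E(\zeta_p)})$ has index at most $2$ in $S$, and hence equals $S$. The same holds with $F'$ in place of $F_1$.

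For $n=5$ it follows that $\bar\rho|_{G_{F'}}$ is onto $\GSp_4(\F_p)$. For $n=4$ it is induced from a two-dimensional representation of $G_{F'E}$. That representation has determinant $\bar\epsilon^{-1}$, has image $\SL_2(\F_p)$ over $F'E(\zeta_p)$, and is not projectively equivalent to its conjugate; also $p$ is unramified in $F'E$. These are the two situations shown to be vast and tidy in \cite[Lemmas 7.5.15 and 7.5.22]{BCGP}.
\end{proof}

The next lemma takes the place of the motivic lift.

\begin{lem}\label{ST}
In Case A, for each place $v\mid p$ of $F_1$ there is a distinguished ordinary principally polarized abelian surface $B_v/\Q_p$ with a symplectic isomorphism $H^1(B_v,\Z_p)\cong\rho|_{G_{F_{1,v}}}$. Its Frobenius polynomial is $Q_v$.
\end{lem}

\begin{proof}
The polynomial $Q_v$ is an integral Weil polynomial whose middle coefficient is prime to $p$. By Honda--Tate theory it belongs to an isogeny class of ordinary abelian surfaces over $\F_p$. Such a class contains a principally polarized surface whenever $a_v^2-b_v\ne p$ (\cite{Ho}, \cite[Theorem 1]{HMNR}). This holds because $p\nmid m_v-b_v$. Let $\bar B$ be such a surface.

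The representation $\rho|_{G_{F_{1,v}}}$ is crystalline with weights in $\{0,1\}$. Its dual is therefore the Tate module of a $p$-divisible group $\mathcal G/\Z_p$ \cite[Corollary 2.2.6]{Ki}, which is ordinary. By Tate's full faithfulness theorem, the symplectic form gives a principal quasi-polarization of $\mathcal G$.

A principally quasi-polarized ordinary $p$-divisible group over $\F_p$ is canonically the product of its \'etale part and the dual of that part, with the standard pairing. For both $\mathcal G_{\F_p}$ and $\bar B[p^\infty]$, the Tate module of the \'etale part is a module of rank one over $\Z_p[Z]/((Z-\alpha)(Z-\beta))$. This algebra is \'etale because $\alpha\not\equiv\beta$, so both modules are free. Hence $\mathcal G_{\F_p}\cong\bar B[p^\infty]$, compatibly with polarizations.

The Serre--Tate theorem \cite[Theorem 1.2.1]{Ka} now gives a principally polarized formal lift of $\bar B$ with $p$-divisible group $\mathcal G$. Being polarized, it is algebraizable. Its generic fibre is $B_v$.
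\end{proof}

\section{Potential Modularity of the Spin Lift}
\subsection{The Theorem of Moret-Bailly}

We are in Case A throughout this subsection.

\begin{thm}[\cite{MB}, {\cite[Proposition 3.1.1]{BLGGT}}]\label{MB}
Let $Y/F_1$ be a smooth geometrically connected variety, $F^0/F_1$ a finite Galois extension, and $S$ a finite set of places of $F$. For each place $v$ of $F_1$ above $S$, let $\Omega_v\subset Y(F_{1,v})$ be nonempty and open. Then there is a finite extension $F'/F_1$, Galois over $F$, linearly disjoint from $F^0$ and split at all these $v$, together with a point of $Y(F')$ that lies in $\Omega_v$ at every place above each $v$.
\end{thm}

We also use the Grunwald--Wang theorem \cite[Chapter X]{AT}: characters with values in a fixed finite cyclic group, given at finitely many places not dividing $2$, come from a global character with values in that group.

\begin{lem}\label{aux}
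There are a cyclic quartic CM extension $K/F_1$, an odd prime $q\ne p$ that splits completely in $K$, and a representation $\bar\sigma:G_{F_1}\to\GSp_4(\F_q)$ with similitude $\bar\epsilon^{-1}$, induced from a character of $G_K$, with the following properties.
\begin{enumerate}
\item For each place $v\mid pq$ of $F_1$ there is a distinguished ordinary principally polarized abelian surface $B_v/F_{1,v}$, with symplectic isomorphisms of $G_{F_{1,v}}$-modules $H^1(B_v,\F_p)\cong\bar\rho$ and $H^1(B_v,\F_q)\cong\bar\sigma$.
\item $\bar\sigma|_{G_{F'}}$ is vast and tidy whenever $F'/F_1$ is split at $q$ and linearly disjoint from $K$.
\end{enumerate}
\end{lem}

\begin{proof}
By Grunwald--Wang, choose a totally imaginary cyclic quartic extension $K/F_1$ split at $p$. Let $\tau$ generate its Galois group. Then $K$ is CM, with complex conjugation $c=\tau^2$ and real subfield $K^+$. Extend the quadratic character of $K/K^+$ from the idele class group of $K^+$ to a unitary character $\mu$ of that of $K$. Its archimedean components are odd powers of $z/|z|$, and $\mu\mu^c=1$. So $\theta_0=\mu|\cdot|^{-1/2}$ is an algebraic Hecke character whose Galois realizations satisfy $\theta_0\theta_0^c=\epsilon^{-1}$.

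Let $C_1$ and $C_2$ be the elliptic curves $y^2=x^3-x$ and $y^2=x^3+1$. Each $Q_v$ has four distinct roots, since $\rho_v$ is distinguished ordinary. Choose a prime $q>\max(p,16)$ that does not divide the discriminants of the $Q_v$ and splits completely in all of the following: $K$, the field of values of $\theta_0$, the splitting fields of the $Q_v$, and $\Q(\zeta_{12},C_1[p],C_2[p])$.

For $v\mid p$ take $B_v$ from Lemma \ref{ST}. For $v\mid q$ take $B_v=C_1\times C_2$. Both curves are ordinary at $q$. Their Frobenius elements generate different quadratic fields, so their traces differ. They still differ modulo $q$, because $4\sqrt q<q$. Thus $B_v$ is distinguished ordinary. We also require $q$ to split completely in the field cut out by $\bar\rho$. Then $\bar\rho$ and $H^1(B_v,\F_p)$ are both trivial at $v\mid q$.

For every $v\mid pq$ we now have, in a symplectic basis,
\[H^1(B_v,\F_q)\cong\mu_{v,1}\oplus\mu_{v,2}\oplus\bar\epsilon^{-1}\mu_{v,2}^{-1}\oplus\bar\epsilon^{-1}\mu_{v,1}^{-1}\]
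with unramified $\F_q^\times$-valued characters $\mu_{v,i}$. For $v\mid p$ this holds because $Q_v$ has distinct roots in $\F_q$. For $v\mid q$ it follows from complex multiplication.

Choose a place $w$ of $K$ above each such $v$. By Grunwald--Wang there is a character $\xi:G_K\to\F_q^\times$ whose components at $w,\tau w,\tau^2w,\tau^3w$ are $\mu_{v,1}/\bar\theta_0$, $\mu_{v,2}/\bar\theta_0$, $1$, $1$. Put
\[\theta=\bar\theta_0\,\xi/\xi^c,\qquad\bar\sigma=\Ind_{G_K}^{G_{F_1}}\theta.\]
The induction of $\theta$ to $G_{K^+}$ has determinant $\bar\epsilon^{-1}$, as one checks on $G_K$ and on a complex conjugation. So $\bar\sigma$ is symplectic with similitude $\bar\epsilon^{-1}$, and it has the required local restrictions. These restrictions commute with the diagonal torus, on which $\nu$ is onto, so the isomorphisms can be made symplectic. This proves (1).

For (2), list the four coordinate lines in the cyclic order in which $\tau$ permutes them. An inertia group at $q$ has image $\{\diag(1,1,z,z):z\in\F_q^\times\}$, and $\bar\sigma(G_{F'})$ contains the cyclic shifts of this group. Taking products and quotients, we find that $\bar\sigma(G_{F'})$ contains all scalars and the whole diagonal torus $D$ of $\Sp_4(\F_q)$. A scalar $z$ with $z^2\neq1$ shows tidiness.

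The group $H=\bar\sigma(G_{F'})\cap\Sp_4(\F_q)$ is the image of $G_{F'(\zeta_q)}$. Its order is prime to $q$, so it is also the image of every $G_{F'(\zeta_{q^k})}$, and (E1) holds. It contains $D$. It also contains an element $h$ permuting the four lines cyclically, since similitudes can be corrected by inertia. This gives (E2). Moreover $h^4$ is scalar, and $h$ has four distinct eigenvalues.

The eight roots of $\mathfrak{sp}_4$ are distinct nontrivial characters of $D$. So a nonzero $H$-submodule either meets the Cartan subalgebra or contains a root vector $e$. In the first case any regular element of $D$ verifies (E3). In the second, $h$ fixes $e+he+h^2e+h^3e$. This vector is nonzero because $h$ rotates the root system through a right angle.
\end{proof}

\begin{prop}\label{switch}
There are a totally real extension $F'/F_1$ and a principally polarized abelian surface $B/F'$ as follows. The field $F'$ is Galois over $F$, split at $p$ and $q$, and linearly disjoint from the compositum of $K$ and the field cut out by $\bar\rho$. The surface $B$ is distinguished ordinary at all places above $pq$, and
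\[H^1(B,\F_p)\cong\bar\rho|_{G_{F'}},\qquad H^1(B,\F_q)\cong\bar\sigma|_{G_{F'}}.\]
\end{prop}

\begin{proof}
Let $Y/F_1$ classify principally polarized abelian surfaces $B$ with symplectic isomorphisms $B[p]\cong\bar\rho^\vee$ and $B[q]\cong\bar\sigma^\vee$. It is a twist of the Siegel threefold of full level $pq$ with fixed Weil pairing, so it is smooth and geometrically connected. For $v\mid pq$, let $\Omega_v$ be a neighbourhood of the point given by $B_v$ on which the reduction of the surface is constant.

For real $v$, let $\Omega_v=Y(\R)$. In odd characteristic an involution of similitude $-1$ has Lagrangian eigenspaces, so any two such involutions are conjugate under $\Sp_4$. Hence every real principally polarized abelian surface gives a point of $\Omega_v$. Now apply Theorem \ref{MB}.
\end{proof}

\subsection{Potential Modularity Theorems}

We state the automorphic results that we need. In the first three, $L$ is a totally real field.

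\begin{thm}[{\cite[Theorem 8.4.1]{BCGP}}]\label{lifting}
Let $p>2$ split completely in $L$. Let $\rho:G_L\to\GSp_4(\Z_p)$ have similitude $\epsilon^{-1}$, be unramified almost everywhere, and be distinguished ordinary above $p$, with $\bar\rho$ vast and tidy. Suppose that $\bar\rho\cong\bar\rho_{\pi,p}$, where $\pi$ has parallel weight $2$ and central character $|\cdot|^2$ and is ordinary above $p$. If $\rho$ and $\rho_{\pi,p}$ are pure at all finite places, then $\rho$ is modular.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1.7 and Proposition 10.1.3(3)]{BCGP}}]\label{monomial}
Let $q>2$ split completely in a quartic CM extension of $L$. Let $B/L$ be a principally polarized abelian surface that is distinguished ordinary above $q$. If $H^1(B,\F_q)$ is vast, tidy, and induced from a character of that extension, then $H^1(B,\Q_q)$ is modular.
\end{thm}

Let $\chi$ be a totally even finite order character of $G_L$. We call a unitary cuspidal representation $\Pi$ of $\GL_4(\A_L)$ \emph{of type} $\chi$ if all its archimedean parameters are $I_1\oplus I_1$ and the partial $L$-function $L^S(s,\Pi,\wedge^2\otimes\chi^{-1})$ has a pole at $s=1$. In particular $\Pi\cong\Pi^\vee\otimes\chi$.

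\begin{thm}[{\cite{GT}, \cite[\S\S2 and 4]{Mok}; see \cite[\S\S2.7 and 2.9]{BCGP}}]\label{Mok}
If $\Pi$ is of type $\chi$, then $\Pi\otimes|\det|^{-1/2}$ matches a family $(\rho_{\Pi,\ell})$ of semisimple representations. Every irreducible modular representation is $\rho_{\Pi,p}$ for some $\Pi$ of type $1$.
\end{thm}

The last result is \cite[Theorem 4.5.1]{BLGGT} over $F_1(\sqrt{-1})$, combined with Lemmas 1.4.3 and 2.2.2 of that paper.

\begin{thm}\label{GL2}
Let $F_1/F$ be a Galois extension of totally real fields, and let $p\ge7$ split completely in $F_1$. Suppose given finitely many representations $G_{F_1}\to\GL_2(\Qb_p)$ with determinant $\epsilon^{-1}$. Assume that each is unramified almost everywhere, is ordinary and crystalline with weights $0,1$ above $p$, and has residual projective image containing $\PSL_2(\F_p)$. Then there is a totally real $F'\supset F_1$, Galois over $F$, over which all of them come from cuspidal Hilbert eigenforms of parallel weight $2$.
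\end{thm}

We return to the representations $\rho$ and $\tilde\rho$ of Proposition \ref{global}.

\begin{thm}\label{potmod}
There is a totally real $F'\supset F_1$, Galois over $F$, such that the following holds for every field $F\subset L\subset F'$ with $\Gal(F'/L)$ solvable.
\begin{enumerate}
\item In Case A, $\rho|_{G_{F'}}$ is modular, and $\tilde\rho|_{G_L}\cong\rho_{\Pi,p}$ for some $\Pi$ of type $\chi|_{G_L}$.
\item In Case B, $\tilde\rho|_{G_{LE}}$ is the sum of two representations of determinant $\epsilon^{-1}\chi$, attached to cuspidal Hilbert eigenforms $\pi_1,\pi_2$ of parallel weight $2$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Take $F'$ and $B$ from Proposition \ref{switch}. By Lemma \ref{aux}(2) and Theorem \ref{monomial}, $H^1(B,\Qb_q)\cong\rho_{\pi,q}$ for some $\pi$. Then $\rho_{\pi,p}\cong H^1(B,\Qb_p)$, which is pure at all finite places \cite[Proposition 2.8.1]{BCGP}. Local-global compatibility for $\rho_{\pi,q}$ shows that $\pi$ is unramified above $p$, with the Frobenius polynomials of $B$ as Hecke polynomials. So $\pi$ is ordinary above $p$. By Proposition \ref{global} and Theorem \ref{lifting}, $\rho|_{G_{F'}}$ is modular. It is irreducible, so Theorem \ref{Mok} and a twist by $\psi$ give the assertion for $L=F'$.

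The rest is the usual solvable descent. Suppose that the assertion holds, with $\Pi'$, over a cyclic extension $L'\subset F'$ of $L$ of prime degree. By strong multiplicity one, $\Pi'$ is Galois invariant. It is therefore the base change of a cuspidal $\Pi$ with the same archimedean parameters \cite[Chapter 3]{AC}. With $\kappa$ running over the characters of $\Gal(L'/L)$,
\[L^S(s,\Pi',\wedge^2\otimes\chi^{-1})=\prod_\kappa L^S(s,\Pi,\wedge^2\otimes(\chi\kappa)^{-1}).\]
One factor has a pole at $s=1$, so Theorem \ref{Mok} applies to $\Pi$.

The representations $\rho_{\Pi,p}$ and $\tilde\rho|_{G_L}$ have the same irreducible restriction to $G_{L'}$. After twisting $\Pi$ by a character of $\Gal(L'/L)$, they are isomorphic. Now $\Pi$ has type $\chi\kappa$ for some $\kappa$, and comparing the two self-dualities gives $\tilde\rho|_{G_L}\cong\tilde\rho|_{G_L}\otimes\kappa$. Irreducibility over $L'$ forces $\kappa=1$.

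(2) The group $G_E$ fixes the last basis vector of $T^+$. Over $\Qb_p$ we therefore have $\tilde\rho|_{G_E}=\tilde\rho_1\oplus\tilde\rho_2$ and $\rho=\rho_1\oplus\rho_2$, with $\det\rho_i=\epsilon^{-1}$. Each $\rho_i$ is ordinary and crystalline with Hodge--Tate weights $0,1$, and is pure of weight $1$. A number field with a real place has no algebraic Hecke character of odd weight. So $\rho_i$ stays irreducible over every extension with a real place.

The image of $G$ in the $i$-th factor of $\PGL_2\times\PGL_2$ is either the whole factor or a one-dimensional torus. In the first case the residual projective image of $\rho_i$ contains $\PSL_2(\F_p)$, because $p$ is good. In the second case $\rho_i$ is induced from an algebraic Hecke character of a quadratic extension, which must be totally imaginary. It then comes from a CM eigenform over every totally real extension. So Theorem \ref{GL2} gives an $F'$ over which both $\rho_i$ come from eigenforms. Twist by $\psi$, and descend to $LE$ by \cite[Lemma 2.2.2]{BLGGT}.
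\end{proof}

\section{K3 Surfaces with Large Picard Rank}
\subsection{Proof of Theorem \ref{main}(1)}\label{proof}

We use four known transfers to isobaric representations. The exterior square $\GL_4\to\GL_6$ \cite{Kim,He} and the tensor product $\GL_2\times\GL_2\to\GL_4$ \cite{Ra1} are compatible with local parameters at all places. For the adjoint transfer $\GL_2\to\GL_3$ \cite{GJ} and the Asai transfer \cite{Ra2}, we need compatibility only at almost all places.

\begin{prop}\label{auto}
If $X$ is odd, there is a finite totally real Galois extension $F'/F$ such that $T$ is automorphic over every intermediate field $L$ with $\Gal(F'/L)$ solvable.
\end{prop}

\begin{proof}
Suppose first that $G$ is a torus. The group $G_F$ permutes its $n\le4$ eigenlines and respects their division into dual pairs, so it permutes them through a $2$-group. Hence $V_p\otimes\Qb_p$ is a sum of representations induced from algebraic Hecke characters along towers of quadratic extensions. These characters have weight $0$ and infinite order, so their fields are totally imaginary and $\tr c=0$. Automorphic induction \cite{AC} then shows that $T$ is automorphic over $F'=F$.

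Otherwise take $F'$ from Theorem \ref{potmod}, and fix $L$. In Case A that theorem provides $\Pi$. In Case B, normalize the $\pi_i$ to be unitary. Put $\Pi=\pi_1\boxplus\pi_2$ if $E\subset L$, and $\Pi=\AI_{LE/L}\pi_1$ if not. In every case $\Pi\otimes|\det|^{-1/2}$ matches a family whose $p$-adic member is $\tilde\rho|_{G_L}$.

So $\Sigma^+=\wedge^2\Pi\otimes\chi^{-1}$ matches a family whose $p$-adic member is $V_p^+\oplus1$. Comparing Frobenius polynomials, we see that it matches $(V^+_\ell\oplus1)$. Its archimedean parameters are
\[\wedge^2(I_1\oplus I_1)=I_2\oplus1^{\oplus3}\oplus\mathrm{sgn},\]
as \eqref{odd} requires. It remains to show that the $6-n$ characters which we added to $V_\ell\otimes\delta$ are isobaric summands of $\Sigma^+$. Removing them and twisting by $\delta$ then gives the required $\Sigma$.

If $n=5$, then $L^S(s,\Sigma^+)$ has a pole at $s=1$, so $1$ is a summand.

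If $n\le4$ and $E\subset L$, then $\Sigma^+=(\pi_1\boxtimes\pi_2^\vee)\boxplus1\boxplus1$. This suffices for $n=4$. For $n=3$, the representation $\tilde\rho_1\otimes\tilde\rho_2^\vee$ has an invariant vector. So $\pi_1\cong\pi_2$, and $\pi_1\boxtimes\pi_2^\vee=\mathrm{Ad}(\pi_1)\boxplus1$.

Finally let $n=4$ and $E\not\subset L$. Then $\tilde\rho|_{G_L}$ is induced from $LE$, so $\Pi\cong\Pi\otimes\eta$. Thus $\Pi=\AI_{LE/L}\pi$ for some $\pi$ on $\GL_2(\A_{LE})$ \cite{AC}, and
\[\Sigma^+=(\mathrm{As}(\pi)\otimes\eta\chi^{-1})\boxplus\AI_{LE/L}\,\omega,\qquad\omega=\omega_\pi\chi^{-1},\]
where $\omega_\pi$ is the central character. We need $\omega=1$. The archimedean parameters of $\Sigma^+$ show that $\omega$ is algebraic, so we may view it as a $p$-adic character of $G_{LE}$. By Chebotarev, $\omega(g)$ is an eigenvalue of $g$ on $(V_p\otimes\delta)\oplus1$ for every $g\in G_{LE}$.

Suppose that $\omega(g)\ne1$. Then $\omega(g)$ is an eigenvalue on $V_p\otimes\delta$ of every element of the coset $g\,[G_{LE},G_{LE}]$. Here $G=\SO_4$ because $\eta\neq1$, so this coset is Zariski dense in $\SO_4$. But no number is an eigenvalue of all elements of $\SO_4$. Hence $\omega=1$, and $\AI\,\omega=1\boxplus\eta$.
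\end{proof}

We now deduce the Hasse--Weil conjecture by Taylor's argument \cite{Ta}. Let $\Lambda(T,s)$ be the completed $L$-function. Its factor at a finite place $v$ is defined by $\mathrm{WD}(V_\ell|_{G_{F_v}})$, for any chosen $\ell$ with $v\nmid\ell$, and its archimedean factors by Hodge theory. By Brauer's theorem,
\[1=\sum_jn_j\Ind_{\Gal(F'/L_j)}^{\Gal(F'/F)}\psi_j\]
with $n_j\in\Z$, solvable groups $\Gal(F'/L_j)$ and characters $\psi_j$. Therefore
\[\Lambda(T,s)=\prod_j\Lambda(T|_{L_j}\otimes\psi_j,s)^{n_j}=\prod_j\Lambda(T|_{L_j}\otimes\psi_j^{-1},s)^{n_j}.\]

Let $\Sigma_j$ be given by Proposition \ref{auto} over $L_j$. Then $T|_{L_j}\otimes\psi_j$ and $\Sigma_j\otimes\psi_j$ have the same $L$-factors at almost all places. They have the same $\gamma$-factors at all places, since the $\gamma$-factor of a Weil--Deligne representation depends only on its semisimplification. By the theorem of Godement and Jacquet, $\Lambda(T|_{L_j}\otimes\psi_j,s)$ is meromorphic, and equals its $\varepsilon$-factor times $\Lambda(T|_{L_j}\otimes\psi_j^{-1},1-s)$. Global $\varepsilon$-factors are inductive, so $\Lambda(T,s)$ is meromorphic and
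\[\Lambda(T,s)=\varepsilon(T,s)\,\Lambda(T,1-s).\]
The modular lift in rank $17$ is the representation $\rho|_{G_{F'}}$ of Theorem \ref{potmod}(1). \qed

\subsection{Proof of Theorem \ref{main}(2)}\label{even}

A modular representation over a totally real field sends every complex conjugation to an involution of similitude $-1$. Such an involution is conjugate to $\diag(1,1,-1,-1)$, which has trace $1$ in $\std$. If $X$ is not odd, some complex conjugation has trace $\pm3$ on every twist of $V_p$. This proves the first assertion.

For the example, let $C\subset\mathbb P^2_\Q$ be the conic $Q=x^2+y^2+z^2=0$. Plane cubics cut out the complete linear system of degree $6$ on $C$. By Hilbert's irreducibility theorem, some rational cubic cuts out six distinct points whose Galois group is $S_6$. Let $f=0$ be a rational equation for the union of the six tangent lines at these points. Let $X/\Q$ be the minimal resolution of the double plane $w^2=f$, which has $15$ nodes.

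It is classical that $X_{\Qb}$ is the Kummer surface of the Jacobian of the double cover of $C$ branched at the six points. Over $\Q(i)$ this cover is given by a sextic whose Galois group contains $A_6$. Its Jacobian therefore has geometric endomorphism ring $\Z$ \cite{Za2}, and $X$ has Picard rank $17$.

The six points form three complex conjugate pairs. These are cut out by real linear forms $l_1,l_2,l_3$, which we scale to have Euclidean norm $1$. The two tangents at the $j$-th pair have equation $l_j^2-Q=0$, as one sees by rotating $l_j$ to $z$. Choose the sign of $f$ so that
\[f=k\prod_{j=1}^3(l_j^2-Q),\qquad k>0.\]
Then $f\le0$ on $\mathbb P^2(\R)$, with equality only at three nodes. At each of these the double plane has tangent cone $w^2+u_1^2+u_2^2=0$ in suitable real coordinates. So $X(\R)$ is empty. By the Lefschetz formula, the antiholomorphic involution has trace $-2$ on $H^2(X(\C),\Q)$. Hence $c$ has trace $2$ on $H^2(X(\C),\Q(1))$.

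On $C$ we have $f=k(l_1l_2l_3)^2$, so $C$ splits in $X$ into two $(-2)$-curves $C_\pm$, each defined over $\R$. Consider the pullback of a line, the $15$ exceptional curves, and $C_+-C_-$. The first $16$ classes are independent and fixed by the covering involution, while the last is nonzero and negated by it. So they form a basis of $NS(X_{\Qb})\otimes\Q$.

Complex conjugation permutes this basis. It fixes the pullback of a line, three exceptional curves and $C_+-C_-$, so its trace there is $5$. Its trace on $T$ is thus $2-5=-3$, and $X$ is not odd. \qed

\end{document}
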